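# Torsion in Milnor K-theory and the height of −1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the torsion in the Milnor $K$-groups of every field containing a real closed field, and the integral motivic cohomology of such a field off the diagonal up to uniquely divisible groups. As an application we determine the relation between the level of a field and the order of nilpotence of $\{-1\}$ in integral Milnor $K$-theory. If the level is $2^m$, the order is $m+2$ for real function fields and for the generic field of that level over $\mathbb Q$. The order $m+1$ also occurs for every $m\ge1$, and no first-order condition separates the two cases.

## 1. Introduction

The Milnor $K$-theory $K^M_*(F)$ of a field $F$ is the tensor algebra on $F^\times$ modulo the Steinberg relations $\{a,1-a\}=0$. This paper studies multiplication by the element $\rho=\{-1\}$ on the integral ring $K^M_*(F)$, and in particular its order of nilpotence.

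Milnor showed that $\rho$ is nilpotent exactly when $-1$ is a sum of squares in $F$ [Mil70, Theorem 1.4]. Such a field is called nonreal. The least number of squares needed is the *level* $s(F)$, which is a power of $2$ by a theorem of Pfister. We call
$$h(F)=\min\{n : \rho^n=0\text{ in }K^M_n(F)\}$$
the *height* of $F$. It is also the order of nilpotence of $\rho$ in the motivic stable stems, where bounded $\rho$-torsion is a hypothesis for convergence of the slice filtration [BEØ20, Theorem 1.1].

Suppose $s(F)=2^m$. Elman and Lam proved that the order of nilpotence of $\rho$ in $k_*(F)=K^M_*(F)/2$ is $m+1$ [EL72]. Since $2\rho=0$, the height is $m+1$ or $m+2$. The remaining question is whether the theorem of Elman and Lam holds integrally, at least for large $m$, and if not, whether the level determines the height. It is a special case of the problem of finding the kernel of
$$\rho\colon k_{n-1}(F)\longrightarrow K^M_n(F).\tag{1}$$
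The norm residue theorem shows that the image of (1) is the subgroup of elements killed by $2$, but it does not identify the kernel.

We prove in Theorem 4.1 that (1) is injective in all degrees when $F$ contains a real closed field, and we compute the whole torsion subgroup of $K^M_n(F)$. This follows from a computation of integral motivic cohomology in Theorem 3.4. In Theorem 5.3 we deduce that the pairs $(s(F),h(F))$ which occur are exactly
$$(2^m,\,m+2)\ \text{ for }m\ge0,\qquad (2^m,\,m+1)\ \text{ for }m\ge1.$$
The first value is taken by every nonreal field containing a real closed field. For these fields $\rho^{m+1}$ is nonzero but infinitely divisible, so no Galois symbol detects it. In Theorem 6.1 we show that for $n\ge2$ the integral symbol $\rho^n$ has no splitting variety.

We do not determine the kernel of (1) for general function fields over number fields. For such fields we obtain a necessary condition and a sufficient condition for $h(F)=m+1$, but no exact criterion.

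### Previous work

For $n=2$ the kernel of (1) was computed for global fields by Tate [Tat76]. Suslin showed that for any field it comes from the subfield of constants [Sus87]. This contains the case $n=2$ of Theorem 4.1(1), and with it the case $m=1$ of our results on the height. Torsion in higher Milnor $K$-groups was studied by Merkurjev [Mer88].

The weight argument in Lemma 3.1 is not new. It goes back to Suslin and to Colliot-Thélène and Raskind [CTR85], and Kahn applies it to motivic cohomology over separably closed fields [Kah18]. Accordingly we claim no novelty for fields containing an algebraically closed field. Pedrini and Weibel proved related divisibility results for the $K$-theory of real curves [PW02]. We know of no earlier determination of the possible heights of fields of level $2^m$ for $m\ge2$.

### Organization of this paper

Section 2 collects the results we use on motivic cohomology and quadratic forms. In Section 3 we compute motivic cohomology over a real closed base. The real place enters because Tate twists then depend only on their parity. Section 4 specializes the computation to Milnor $K$-theory. We determine the possible heights in Section 5 and discuss splitting varieties in Section 6. Section 7 records consequences for the motivic stable stems and for $K_3$.

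### Notation

All fields have characteristic different from $2$.

| Symbol | Meaning |
|---|---|
| $K^M_*(F)$, $k_*(F)$ | integral and mod $2$ Milnor $K$-theory, zero in negative degrees |
| $H^{p,q}(F;A)$, $H^{p,q}(F)$ | motivic cohomology with coefficients in $A$, in $\mathbb Z$ |
| $H^p(F,M)$, $H^p(U,M)$ | Galois cohomology, étale cohomology |
| $\mathbb Q/\mathbb Z(q)$ | $\operatorname{colim}_N\mu_N^{\otimes q}$, with $\ell$-primary part $\mathbb Q_\ell/\mathbb Z_\ell(q)$ |
| $\rho$, $\tau$ | the class of $-1$ in $K^M_1(F)$, in $H^{0,1}(F;\mathbb Z/2)=\mu_2$ |
| $\bar\rho$ | the image of $\rho$ in $k_1(F)$ |
| $A[2]$, $A\{\ell\}$, $A_{\rm tors}$ | kernel of $2$, $\ell$-primary torsion, torsion subgroup |
| $R$ | the field of real algebraic numbers |
| $s(F)$, $h(F)$ | level and height |

Every real closed field contains $R$, so a field contains a real closed field if and only if it contains $R$.

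## 2. Motivic cohomology and quadratic forms

In this section we state the results on which the computations rest. We use the basic properties of motivic cohomology from [MVW06]. It has products and transfers, and it commutes with filtered colimits of smooth algebras over a field. Moreover $H^{n,n}(F)=K^M_n(F)$, and $H^{p,q}(F)=0$ for $p>q$.

**Theorem 2.1** ([Voe03], [Voe11]). *Let $N$ be invertible in $F$. For $p\le q$ the natural map*
$$H^{p,q}(F;\mathbb Z/N)\to H^p(F,\mu_N^{\otimes q})$$
*is an isomorphism. In particular $K^M_n(F)/N\cong H^n(F,\mu_N^{\otimes n})$.*

We identify $H^n(F,\mathbb Z/2)$ with $k_n(F)$. We need three consequences of the theorem. The first is that for $\ell$ invertible in $F$ the group
$$H^n(F,\mathbb Q_\ell/\mathbb Z_\ell(n))\cong K^M_n(F)\otimes\mathbb Q_\ell/\mathbb Z_\ell\tag{2}$$
is divisible. The second is that in characteristic $0$ and for $p\le q$ the universal coefficient sequence reads
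$$0\to H^{p,q}(F)\otimes\mathbb Q/\mathbb Z\to H^p(F,\mathbb Q/\mathbb Z(q))\xrightarrow{\ \partial\ }H^{p+1,q}(F)_{\rm tors}\to0.\tag{3}$$
The third is that for a nonsquare $b\in F^\times$ the Galois cohomology sequence of a quadratic extension gives an exact sequence
$$k_{n-1}(F)\xrightarrow{\ \{b\}\ }k_n(F)\to k_n(F(\sqrt b)).\tag{4}$$

**Theorem 2.2** ([Del80]). *Let $U$ be a smooth variety over a number field $K$. For almost all primes $v$ of $K$, the eigenvalues of geometric Frobenius at $v$ on $H^p(U_{\bar{\mathbb Q}},\mathbb Q_\ell)$ are algebraic numbers of absolute value at most $(Nv)^p$.*

Write $\pi_n=2^n\langle1\rangle$ for the sum of $2^n$ squares. It is a Pfister form, so it is hyperbolic whenever it is isotropic.

**Theorem 2.3** ([EL72], [Lam05, Chapters X and XI]).

1. *We have $\bar\rho^{\,n}=0$ in $k_n(F)$ if and only if $\pi_n$ is isotropic over $F$, that is, if and only if $s(F)<2^n$.*
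2. *If $K$ is formally real and $2^m\le d<2^{m+1}$, then the fraction field of $K[x_1,\dots,x_d]/(1+\sum x_i^2)$ has level $2^m$.*
3. *Let $\varphi$ and $\psi$ be nonzero anisotropic forms with $\dim\varphi\ge2$. If $\psi$ becomes hyperbolic over the function field of the quadric $\varphi=0$, then $\varphi$ is similar to a subform of $\psi$.*

**Lemma 2.4.** *If $s(F)=2^m$, then $h(F)$ is $m+1$ or $m+2$.*

*Proof.* By Theorem 2.3(1), $\rho^m\ne0$ and $\rho^{m+1}=2z$ for some $z$. Hence $\rho^{m+2}=2\rho z=0$. ∎

## 3. Motivic cohomology over a real closed base

In this section $F$ is any field containing $R$. We first show that the left-hand term of (3) vanishes for $p<q$. The rest is a computation in Galois cohomology.

**Lemma 3.1.** *Let $U$ be a smooth affine scheme of finite type over $R$, and let $p<q$. Then every $x\in H^{p,q}(U;\mathbb Z)$ has torsion image in*
$$H^p(U,\mathbb Z_\ell(q))=\lim_rH^p(U,\mu_{\ell^r}^{\otimes q}).$$

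*Proof.* We have $R(\sqrt{-1})=\bar{\mathbb Q}$. Restriction to $U_{\bar{\mathbb Q}}$ followed by corestriction is multiplication by $2$. It therefore suffices to show that the image of $x$ in $H^p(U_{\bar{\mathbb Q}},\mathbb Q_\ell(q))$ is zero.

Both $U$ and $x$ are defined over a number field $K\subset R$, so this image is fixed by $\operatorname{Gal}(\bar{\mathbb Q}/K)$. By Theorem 2.2 there is a prime $v$ such that every Frobenius eigenvalue on $H^p(U_{\bar{\mathbb Q}},\mathbb Q_\ell(q))$ has absolute value at most $(Nv)^{p-q}<1$. Hence there is no nonzero fixed vector. ∎

**Proposition 3.2.** *For $p<q$ we have $H^{p,q}(F)\otimes\mathbb Q/\mathbb Z=0$, and*
$$\partial\colon H^p(F,\mathbb Q/\mathbb Z(q))\to H^{p+1,q}(F)_{\rm tors}$$
*is an isomorphism.*

*Proof.* By generic smoothness $F$ is the filtered union of its smooth $R$-subalgebras of finite type. Thus any $x\in H^{p,q}(F)$ comes from a class on some $U$ as in Lemma 3.1. Let $\hat x\in H^p(U,\mathbb Z_\ell(q))$ be the image of that class.

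The image of $x\otimes\ell^{-r}$ in $H^p(F,\mathbb Q_\ell/\mathbb Z_\ell(q))$ equals the image of $\hat x\otimes\ell^{-r}$ under
$$H^p(U,\mathbb Z_\ell(q))\otimes\mathbb Q_\ell/\mathbb Z_\ell\to H^p(U,\mathbb Q_\ell/\mathbb Z_\ell(q))\to H^p(F,\mathbb Q_\ell/\mathbb Z_\ell(q)).$$
Since $\hat x$ is torsion and $\mathbb Q_\ell/\mathbb Z_\ell$ is divisible, $\hat x\otimes\ell^{-r}=0$. So the injective map in (3) is zero, which proves both statements. ∎

**Lemma 3.3.** *Let $N^{p,q}_\ell$ be the kernel of*
$$H^p(F,\mu_\ell^{\otimes q})\to H^p(F,\mathbb Q_\ell/\mathbb Z_\ell(q)).$$
*Then $N^{p,q}_\ell=\bar\rho\,k_{p-1}(F)$ if $\ell=2$ and $q-p$ is even. In all other cases $N^{p,q}_\ell=0$.*

*Proof.* The sequence $0\to\mu_\ell^{\otimes q}\to\mathbb Q_\ell/\mathbb Z_\ell(q)\xrightarrow{\ell}\mathbb Q_\ell/\mathbb Z_\ell(q)\to0$ gives
$$N^{p,q}_\ell\cong H^{p-1}(F,\mathbb Q_\ell/\mathbb Z_\ell(q))/\ell.\tag{5}$$
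The absolute Galois group of $F$ acts on roots of unity through $\operatorname{Gal}(\bar{\mathbb Q}/R)$, hence through $\pm1$. So up to isomorphism the Galois module $\mathbb Q_\ell/\mathbb Z_\ell(q)$ depends only on the parity of $q$.

If $q-p$ is odd we may replace $q$ by $p-1$ in (5). Then $N^{p,q}_\ell=0$ by (2). If $\sqrt{-1}\in F$ the action is trivial, and the same argument gives $N^{p,q}_\ell=0$ for all $q$. This agrees with the statement, since then $\bar\rho=0$.

Assume now that $\sqrt{-1}\notin F$ and that $q-p$ is even. By the previous case $N^{p,q}_\ell$ restricts to zero over $F(\sqrt{-1})$. For odd $\ell$ corestriction shows that it vanishes. For $\ell=2$ it lies in $\bar\rho\,k_{p-1}(F)$ by (4).

For the opposite inclusion we may replace $q$ by $p$. By (2) the map in the statement becomes
$$k_p(F)\to K^M_p(F)\otimes\mathbb Q_2/\mathbb Z_2,\qquad z\mapsto z\otimes\tfrac12 .$$
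This map kills the class of every torsion element of $K^M_p(F)$, and in particular every multiple of $\bar\rho$. ∎

**Theorem 3.4.** *Let $F$ be a field containing a real closed field, and let $p<q$.*

1. *If $q-p$ is odd, then $H^{p,q}(F)$ is divisible, and the Bockstein is an isomorphism $k_p(F)\cong H^{p+1,q}(F)[2]$.*
2. *If $q-p$ is even, then $2H^{p,q}(F)$ is divisible and*
$$H^{p,q}(F)\cong 2H^{p,q}(F)\oplus\bar\rho\,k_{p-1}(F).$$
*The Bockstein induces an isomorphism $k_p(F)/\bar\rho\,k_{p-1}(F)\cong H^{p+1,q}(F)[2]$.*
3. *In both cases the torsion subgroup of $H^{p,q}(F)$ is $H^{p-1}(F,\mathbb Q/\mathbb Z(q))$, and the quotient by it is uniquely divisible.*

*Proof.* Part (3) follows from Proposition 3.2 in degrees $p-1$ and $p$. Indeed, a torsion-free group $A$ with $A\otimes\mathbb Q/\mathbb Z=0$ is uniquely divisible.

For the other parts consider the exact sequence
$$0\to H^{p,q}(F)/\ell\to H^p(F,\mu_\ell^{\otimes q})\xrightarrow{\ \beta\ }H^{p+1,q}(F)[\ell]\to0.$$
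The Bockstein $\beta$ is the map of Lemma 3.3 followed by $\partial$, and $\partial$ is injective by Proposition 3.2. Hence
$$H^{p,q}(F)/\ell\cong\ker\beta=N^{p,q}_\ell .$$
With Lemma 3.3 this proves (1) and the last statement of (2). It also shows that $H^{p,q}(F(\sqrt{-1}))$ is divisible for all $p<q$.

Let $D\subset H^{p,q}(F)$ be the image of the transfer from $F(\sqrt{-1})$. It is divisible, so $D\subset2H^{p,q}(F)$. Restriction followed by transfer is multiplication by $1$ or $2$, so $2H^{p,q}(F)\subset D$. Thus $2H^{p,q}(F)=D$ is divisible, and it is therefore a direct summand. The quotient is $N^{p,q}_2$, which completes the proof of (2). ∎

## 4. Torsion in Milnor K-theory

In this section we apply Section 3 in the case $(p,q)=(n-1,n)$.

**Theorem 4.1.** *Let $F$ be a field containing a real closed field, and let $n\ge1$.*

1. *Multiplication by $\rho$ is an isomorphism $k_{n-1}(F)\to K^M_n(F)[2]$.*
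2. *There is an isomorphism $K^M_n(F)_{\rm tors}\cong H^{n-1}(F,\mathbb Q/\mathbb Z(n))$. For odd $\ell$ the group $K^M_n(F)\{\ell\}$ is divisible.*
3. *Let $I$ be a basis of the kernel of $\bar\rho\colon k_{n-1}(F)\to k_n(F)$. Then*
$$K^M_n(F)\{2\}\cong\bar\rho\,k_{n-1}(F)\ \oplus\ \bigoplus_I\mathbb Q_2/\mathbb Z_2 .$$
*An element $\rho y$ lies in the divisible summand if and only if it is zero in $k_n(F)$.*

*Proof.* By Theorem 2.1 multiplication by $\tau$ is an isomorphism $k_{n-1}(F)\to H^{n-1,n}(F;\mathbb Z/2)$. The Bockstein of $\tau$ is $-1\in F^\times$, that is, $\beta(\tau)=\rho$. The Bockstein is linear over integral motivic cohomology, so $\beta(\tau y)=\rho y$ for $y\in K^M_{n-1}(F)$. Thus (1) follows from Theorem 3.4(1).

The isomorphism in (2) is Proposition 3.2. Over $F(\sqrt{-1})$ the modules $\mathbb Q/\mathbb Z(n)$ and $\mathbb Q/\mathbb Z(n-1)$ are isomorphic. Hence $K^M_n(F(\sqrt{-1}))_{\rm tors}$ is divisible by formula (2). The transfer argument in the proof of Theorem 3.4 now shows that $2K^M_n(F)_{\rm tors}$ is divisible. This proves the statement for odd $\ell$.

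Put $T=K^M_n(F)\{2\}$. Since $2T$ is divisible, $T\cong2T\oplus T/2T$. By (5) and Lemma 3.3,
$$T/2T\cong H^{n-1}(F,\mathbb Q_2/\mathbb Z_2(n))/2\cong N_2^{n,n}=\bar\rho\,k_{n-1}(F).$$
The group $2T$ is a sum of copies of $\mathbb Q_2/\mathbb Z_2$, indexed by a basis of $(2T)[2]$. By part (1) each element of $T[2]$ is $\rho y$ for a unique $y\in k_{n-1}(F)$. If $\rho y=2z$ in $K^M_n(F)$, then $4z=0$, so $z\in T$. Hence $\rho y\in2T$ if and only if $\bar\rho y=0$ in $k_n(F)$. This proves (3). ∎

**Remark 4.2.** It is not enough to assume that $F$ is formally real. The Steinberg relation gives $\{-1,2\}=0$, so (1) fails over $\mathbb Q$.

As a first application we compute the integral restriction kernel for function fields of quadrics.

**Corollary 4.3.** *Let $F$ contain a real closed field, and let $Q$ be a smooth projective quadric over $F$ of positive dimension. Multiplication by $\rho$ is an isomorphism*
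$$\ker\bigl(k_{n-1}(F)\to k_{n-1}(F(Q))\bigr)\ \cong\ \ker\bigl(K^M_n(F)\to K^M_n(F(Q))\bigr).$$
*If $Q$ is the Pfister quadric of a symbol $\alpha\in K^M_j(F)$ which is nonzero mod $2$, then the integral kernel is the ideal generated by $\rho\alpha$. It is zero in degrees at most $j$ and nonzero in degree $j+1$.*

*Proof.* The quadric becomes rational over an extension of degree at most $2$. Milnor $K$-theory injects under purely transcendental extensions, so by transfer the integral kernel is killed by $2$. The first statement follows from Theorem 4.1(1) for $F$ and for $F(Q)$.

For a Pfister quadric the mod $2$ kernel is $\alpha\,k_*(F)$ by [OVV07, Theorem 2.1]. This gives the remaining statements. ∎

## 5. The height of a nonreal field

In this section we determine the possible heights of a field of given level. Theorem 4.1 supplies the fields of height $m+2$. The fields of height $m+1$ come from the next two lemmas.

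**Lemma 5.1.** *Let $b\in F^\times$ satisfy $\{-1,b\}=0$ in $K^M_2(F)$. Suppose that $\pi_m$ is anisotropic over $F$ and isotropic over $F(\sqrt b)$. Then $s(F)=2^m$ and $h(F)=m+1$.*

*Proof.* By Theorem 2.3(1), $\bar\rho^{\,m}$ is nonzero and restricts to zero over $F(\sqrt b)$. By (4) we can write $\rho^m=\{b\}y+2z$ in $K^M_m(F)$. Then
$$\rho^{m+1}=\{-1,b\}y+2\rho z=0.$$
Hence $h(F)=m+1$, and $s(F)=2^m$ by Theorem 2.3(1). ∎

**Lemma 5.2.** *Let $K\subset R$ be a number field and let $m\ge1$. There is a finitely generated extension $E$ of $K$ with $s(E)=2^m$ and $h(E)=m+1$.*

*Proof.* We first recall the standard construction of a nonsquare $b\in K^\times$ with $\{-1,b\}=0$. Let $\zeta$ be a root of unity of the largest order $2^r$ such that $\zeta+\zeta^{-1}\in K$. Then $r\ge2$. Put
$$b=2+\zeta+\zeta^{-1}>0.$$
If $\xi^2=\zeta$, then $b=(\xi+\xi^{-1})^2$. So $b$ is not a square in $K$, by maximality of $r$.

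The extension $L=K(\zeta)$ is quadratic, and $b=N_{L/K}(1+\zeta)$. The Steinberg relation gives $\{-\zeta,1+\zeta\}=0$. Since $-1$ is a power of $-\zeta$, we get $\{-1,1+\zeta\}=0$. By the projection formula $\{-1,b\}=0$ in $K^M_2(K)$.

Now let
$$E=\operatorname{Frac}\Bigl(K[x_1,\dots,x_{2^m-1}]\big/\bigl(b+\textstyle\sum x_i^2\bigr)\Bigr).$$
This is the function field of the quadric defined by the anisotropic form $\varphi=\langle b\rangle\perp(2^m-1)\langle1\rangle$.

Suppose $\pi_m$ were isotropic, hence hyperbolic, over $E$. By Theorem 2.3(3), $\varphi$ would be similar to a subform of $\pi_m$, and so to $\pi_m$ itself. Similar forms of even dimension have the same determinant modulo squares. This is impossible because $b$ is not a square. Thus $\pi_m$ is anisotropic over $E$.

Over $E(\sqrt b)$ the equation $b+\sum x_i^2=0$ shows that $\pi_m$ is isotropic. Lemma 5.1 now applies. ∎

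**Theorem 5.3.**

1. *If $F$ contains a real closed field and $s(F)=2^m$, then $h(F)=m+2$. The nonzero element $\rho^{m+1}$ lies in a divisible subgroup of $K^M_{m+1}(F)$.*
2. *For $m\ge0$ the function field over $\mathbb Q$ of*
$$x_1^2+\dots+x_{2^m}^2=-1$$
*has level $2^m$ and height $m+2$.*
3. *For $m\ge1$ the function field over $\mathbb Q$ of*
$$x_1^2+\dots+x_{2^m-1}^2=-2$$
*has level $2^m$ and height $m+1$.*

*No other pairs $(s(F),h(F))$ occur for nonreal fields.*

*Proof.* In (1) we have $\bar\rho^{\,m}\ne0$ and $\bar\rho^{\,m+1}=0$ by Theorem 2.3(1). Theorem 4.1(1) gives $\rho^{m+1}\ne0$, so $h(F)=m+2$ by Lemma 2.4. Divisibility follows from Theorem 4.1(3).

The field in (2) embeds in the function field of the same equation over $R$. Both fields have level $2^m$ by Theorem 2.3(2). By (1) the element $\rho^{m+1}$ is nonzero over the larger field, hence over the smaller one.

Part (3) is the construction of Lemma 5.2 for $K=\mathbb Q$, where $\zeta=\sqrt{-1}$ and $b=2$.

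By Lemma 2.4 the only other candidate is $(s,h)=(1,1)$. It does not occur, since $-1\ne1$. ∎

For example, the function field of the anisotropic real projective quadric of dimension $d$ has height $\lfloor\log_2(d+1)\rfloor+2$. For arbitrary fields of characteristic $0$ we get the following conditions.

**Corollary 5.4.** *Let $F$ have characteristic $0$ and level $2^m$.*

1. *If $s(F(\sqrt2))<2^m$, then $h(F)=m+1$.*
2. *If $h(F)=m+1$, then every compositum of $F$ and $R$ has level less than $2^m$.*

*Proof.* Part (1) is Lemma 5.1 with $b=2$. For (2), a compositum has level at most $2^m$. If its level were $2^m$, then $\rho^{m+1}$ would be nonzero there by Theorem 5.3(1). ∎

## 6. Splitting varieties

The mod $2$ symbol $\bar\rho^{\,n}$ vanishes over $F$ exactly when the quadric $\pi_n=0$ has an $F$-point. In this section we show that the integral symbol admits no criterion of this kind.

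**Theorem 6.1.** *Let $n\ge2$. The class of fields $F$ of characteristic $0$ with $\rho^n=0$ in $K^M_n(F)$ is not closed under ultraproducts. Hence it is not defined by any set of first-order sentences. In particular there is no $\mathbb Q$-scheme $Z$ of finite type such that, for all fields $F$ of characteristic $0$,*
$$Z(F)\neq\emptyset\iff\rho^n=0\text{ in }K^M_n(F).$$

*Proof.* Write $R$ as the union of an increasing sequence of number fields $K_1\subset K_2\subset\cdots$. By Lemma 5.2 there are fields $E_j\supset K_j$ of level $2^{n-1}$ in which $\rho^n=0$.

Let $E$ be the ultraproduct of the $E_j$ for a nonprincipal ultrafilter. Each element of $R$ lies in all but finitely many $K_j$, so $E$ contains $R$. Having level $2^{n-1}$ is a first-order condition, so $s(E)=2^{n-1}$ by Łoś's theorem. By Theorem 5.3(1), $\rho^n\ne0$ in $K^M_n(E)$.

The remaining statements follow from Łoś's theorem, since the existence of a point on $Z$ is a first-order condition. ∎

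**Corollary 6.2.** *For fixed $n\ge2$ there is no bound, independent of the field, on the number of defining relations needed to derive $\rho^n=0$ when it holds.*

*Proof.* Present $K^M_n(F)$ as the free abelian group on $(F^\times)^n$ modulo the multilinearity and Steinberg relators. For fixed $N$, consider the statement that $(-1,\dots,-1)$ is a sum of at most $N$ relators and negatives of relators. It is a finite disjunction of existential first-order sentences. If it held in all the fields $E_j$ above, it would hold in $E$, where $\rho^n\neq0$. ∎

## 7. Motivic stable stems and $K_3$

We end with two consequences outside Milnor $K$-theory.

**Corollary 7.1.** *For a nonreal field $F$, the class of $-1$ in $\pi_{-1,-1}$ of the motivic sphere spectrum over $F$ has order of nilpotence $h(F)$. In particular this order is $m+2$ if $F$ contains a real closed field and has level $2^m$.*

*Proof.* By Morel's theorems [Mor04], [Mor12], the group $\pi_{-n,-n}$ is the fiber product of $K^M_n(F)$ and $I^n(F)$ over $k_n(F)$, where $I(F)$ is the fundamental ideal of the Witt ring. The $n$th power of the class of $-1$ has components $\rho^n$ and $\pm\pi_n$. If the first component vanishes, so does the second, by Theorem 2.3(1). The last statement is Theorem 5.3(1). ∎

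For the second consequence we use three facts from [Wei13, Chapter VI]. The Quillen $K$-group $K_3(\mathbb Z)$ is cyclic of order $48$, and its element of order $2$ is $\{-1,-1,-1\}$. Its $3$-primary part injects into $K_3(F)$ for every field of characteristic $0$. Finally, $K_3^M(F)\to K_3(F)$ is injective.

**Corollary 7.2.** *Let $F$ contain a real closed field. Then $K_3(\mathbb Z)\to K_3(F)$ is injective if and only if $-1$ is not a sum of two squares in $F$.*

*Proof.* By the facts above the map is injective if and only if $\rho^3\ne0$ in $K^M_3(F)$. By Theorem 4.1(1) this holds if and only if $\bar\rho^{\,2}\ne0$. By Theorem 2.3(1) the latter means $s(F)\ge4$. ∎

**Remark 7.3.** The hypothesis on $F$ cannot be dropped. The function field of $x_1^2+x_2^2+x_3^2=-2$ over $\mathbb Q$ has level $4$, but $\rho^3=0$ there by Theorem 5.3(3).
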